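\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\dd}{\,\mathrm{d}}
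\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\sy}{\sigma_{\mathrm{yield}}}
\newcommand{\Rdev}{\R^{d\times d}_{\mathrm{sym},0}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Uniqueness and non-uniqueness for visco-elasto-plastic flow without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an incompressible Eulerian model from geodynamics in which an elastic stress is transported by the Zaremba--Jaumann rate and relaxes according to a convex, possibly non-smooth potential. No regularizing term is added. With a finite yield stress, we prove that the periodic initial-value problem is globally well posed for merely measurable initial stress: in two dimensions for all data, and in three dimensions at small Reynolds number. Uniqueness holds even among energy-variational solutions. Without a yield stress, the model becomes the corotational Oldroyd-B system, and we prove that its finite-energy weak solutions, whose existence is due to Lions and Masmoudi, are not unique. Already in two dimensions, and with no force, a fluid at rest can start to move in a continuum of ways, each obeying the energy equality. The threshold is exponential integrability: uniqueness holds in the class $\exp(L)$ and fails in $\exp(L^\beta)$ for every $\beta<1$.
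\end{abstract}

\section{Introduction}

On geological time scales, the rock of the lithosphere creeps like a viscous fluid, stores elastic energy, and fails plastically once the shear stress reaches a critical value. Simulations of this process~\cite{Moresi,GeryaYuen} use an Eulerian description, in which the stress is carried and rotated by the flow. The stress is not smoothed by any diffusion, and it is discontinuous in typical applications. We ask whether such a model determines the motion from the initial state.

Let $T>0$, let $\Omega=\R^d/\Z^d$ with $d\in\{2,3\}$, and set $Q=(0,T)\times\Omega$. In dimensionless form, the system reads
\begin{subequations}\label{eq:system}
\begin{align}
\rho(\partial_t\bv+\bv\cdot\nabla\bv)-\Delta\bv+\nabla\pi&=\dv\bbT+\bff,\qquad \dv\bv=0&&\text{in }Q,\label{eq:mom}\\
\partial_t\bbT+\bv\cdot\nabla\bbT+[\bbT,\bbW(\bv)]+\partial P(\bbT)&\ni\bbD(\bv)&&\text{in }Q,\label{eq:stress}\\
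(\bv,\bbT)(0)&=(\bv_0,\bbT_0)&&\text{in }\Omega.
\end{align}
\end{subequations}
The unknowns are the velocity $\bv$, the pressure $\pi$ and the symmetric trace-free elastic stress $\bbT$. We write $\bbD(\bv)$ and $\bbW(\bv)$ for the symmetric and skew-symmetric parts of $\nabla\bv$, and $[\bbT,\bbW]=\bbT\bbW-\bbW\bbT$. Thus the first three terms in~\eqref{eq:stress} form the Zaremba--Jaumann rate. The dissipation potential $P$ is convex, and the main example is
\begin{equation}\label{eq:example}
P(\bbA)=\begin{cases}\frac a2|\bbA|^2&\text{if }|\bbA|\le\sy,\\+\infty&\text{otherwise,}\end{cases}
\end{equation}
with $a\ge0$ and a yield stress $\sy>0$. For $\sy=\infty$, system~\eqref{eq:system} is the corotational Oldroyd-B model.

The analysis of~\eqref{eq:system} with non-smooth $P$ was begun by Eiter, Hopf and Mielke~\cite{EHM}, who constructed weak solutions after adding a stress diffusion $\gamma\Delta\bbT$. Eiter, Hopf and Lasarzik~\cite{EHL} proved local existence of strong solutions and weak-strong uniqueness for $\gamma>0$. For $\gamma=0$ they obtained \emph{energy-variational solutions}, a relaxation of weak solutions. Eiter~\cite{Eiter} extended both existence results to a slightly compressible model, with a refined energy-variational formulation, and regarded well-posedness in the weak setting as out of reach. That article is our starting point. Related two-phase and morphoelastic models are treated in~\cite{CLT,BCMS}. There too, the limit $\gamma\to0$ leads to a relaxed notion of solution.

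For $\sy=\infty$, Lions and Masmoudi~\cite{LM} constructed global weak solutions of finite energy without stress diffusion. As far as we know, their uniqueness has remained undecided, also for $d=2$. Uniqueness is known for more regular solutions~\cite{CM}, and for related planar models with stress diffusion~\cite{BMR}. The non-uniqueness result~\cite{LQZZ} concerns different, compressible and hyperviscous, Oldroyd-type models in three dimensions.

We show that the answer to the above question depends on the yield stress.
\begin{itemize}
\item If $\sy<\infty$, then~\eqref{eq:system} has exactly one energy-variational solution, provided that $d=2$, or that $d=3$ and the Reynolds number or the time is small. This solution satisfies the inclusion~\eqref{eq:stress} almost everywhere and the energy equality. It depends continuously on the initial data, and it is the strong limit of the stress-diffusive approximations (Theorem~\ref{thm:wellposed}).
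\item For every $P$, there is at most one weak solution with bounded velocity and exponentially integrable $\nabla\bv$, $\bbT$ and $\pi$ (Theorem~\ref{thm:exp}).
\item If $\sy=\infty$, then one initial state can have a continuum of solutions. They satisfy the energy equality, and their $L^p$ norms exceed those of the uniqueness class only by a factor $(\log p)^{1+\epsilon}$ (Theorem~\ref{thm:nonunique}).
\end{itemize}
We work with the incompressible model throughout. In the slightly compressible model of~\cite{Eiter}, the yield condition does not bound the spherical stress, and our uniqueness proof does not cover it. We also do not decide whether smooth data lead to smooth solutions when $\sy=\infty$.

There are two obstacles to uniqueness. An Eulerian difference estimate needs $\nabla\bbT$, which does not exist. A Lagrangian estimate in the manner of Hoff~\cite{Hoff} or Danchin and Mucha~\cite{DM} needs a Lipschitz velocity, whereas a bounded stress only makes $\nabla\bv$ exponentially integrable. However, the flow of such a field is a Sobolev map for a short time; compare~\cite{ANS}. We therefore compare two solutions through the map $\Phi$ that sends the position of a particle in one flow to its position in the other. Along trajectories, the plastic term has a sign. We find a closed estimate for a quartic functional of $\nabla\Phi-\bbI$, and conclude by a truncation argument that goes back to Yudovich~\cite{Yudovich}. A time weight admits initial velocities in the critical space $L^d$. For a uniqueness result with $\nabla\bv\in\mathrm{BMO}$ in the compressible Stokes system, see~\cite{Szlenk}.

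Non-uniqueness occurs within the class of shear flows, which for regular data were studied in~\cite{GS,MNP}. With the Zaremba--Jaumann rate, a large prestress makes the incremental shear modulus negative, a classical source of shear bands~\cite{HH}. We arrange infinitely many layers, ever thinner and ever more stressed. When one layer slips, it perturbs the next thicker one, which slips in turn. The delays are summable, so the cascade can start from a perturbation of size zero. That errors may travel from arbitrarily small scales to large ones in finite time is an idea of Lorenz~\cite{Lorenz}. Instability also underlies the non-uniqueness theorem~\cite{ABC} for the forced Navier--Stokes equations. Our construction uses neither a force nor self-similarity.

\paragraph{Outline}
Section~\ref{sec:model} discusses the energetics of~\eqref{eq:system} and its reduction for shear flows. The solution concepts and the main results are stated in Section~\ref{sec:results}. Section~\ref{sec:structure} concerns the existence and structure of energy-variational solutions. Uniqueness is proved in Section~\ref{sec:unique} and non-uniqueness in Section~\ref{sec:nonunique}.

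\paragraph{Notation}
We set $(\nabla\bv)_{ij}=\partial_j\bv_i$ and take the divergence of a matrix field row by row. The space of symmetric trace-free matrices is $\Rdev$. We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$ and $[\,\cdot\,]_\alpha$ for the H\"older seminorm. The Leray projection is $\Pi$. A function $G$ belongs to $\exp(L^\beta)$ if $\exp(c|G|^\beta)$ is integrable for some $c>0$. Equivalently, its $L^p$ norms are $O(p^{1/\beta})$ as $p\to\infty$.

\section{The model and its shear flows}\label{sec:model}

\subsection{Scaling and energy dissipation}

We measure stress in units of the elastic modulus and length in units of the period $L$. The unit of time is chosen so that the viscosity $\mu$ becomes $1$. The dimensionless product $\rho\,\sy$ then equals $\rho\,\sy L^2/\mu^2$ in physical quantities. This is the Reynolds number of a flow driven by the yield stress, and it is extremely small in geodynamics.

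The total energy is
\[
\calE(\bv,\bbT)=\int_\Omega\frac\rho2|\bv|^2+\frac12|\bbT|^2\dd x.
\]
For skew-symmetric $\bbW$, the map $\bbA\mapsto[\bbA,\bbW]$ is skew-adjoint on $\Rdev$:
\begin{equation}\label{eq:skew}
[\bbA,\bbW]:\bbB+[\bbB,\bbW]:\bbA=0.
\end{equation}
Let $\Xi\in\partial P(\bbT)$ be the inelastic strain rate, that is, the element for which equality holds in~\eqref{eq:stress}. Testing the equations with $\bv$ and $\bbT$ formally gives
\begin{equation}\label{eq:energy}
\calE(\bv(t),\bbT(t))+\int_0^t\!\!\int_\Omega|\nabla\bv|^2+\Xi:\bbT-\bff\cdot\bv\dd x\dd s=\calE(\bv_0,\bbT_0).
\end{equation}
Testing~\eqref{eq:stress} with $\bbT-\Psi$ instead, one can eliminate $\Xi$ by the inequality $\Xi:(\bbT-\Psi)\ge P(\bbT)-P(\Psi)$. This leads to the variational inequality in Definition~\ref{def:envar} below.

\subsection{Shear flows}\label{subsec:shear}

Let $P=\frac a2|\cdot|^2$ and $\bff=0$. With $y=x_2\in\R/\Z$ and functions $u,n,b$ of $(t,y)$, put
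\[
\bv=u\be_1,\qquad\bbT=n(\be_1\otimes\be_1-\be_2\otimes\be_2)+b(\be_1\otimes\be_2+\be_2\otimes\be_1),\qquad\pi=\int_0^1n\dd y-n.
\]
Then~\eqref{eq:system} reduces to
\begin{equation}\label{eq:shear}
\rho u_t=u_{yy}+b_y,\qquad n_t=bu_y-an,\qquad b_t=(\tfrac12-n)u_y-ab.
\end{equation}
For $z=n-\frac12-\mathrm ib$, the last two equations say that $z_t=(\mathrm iu_y-a)z-\frac a2$. Write $z(0)=Me^{\mathrm ig_0}$ with real functions $M$ and $g_0$, and let $g=g_0+\int_0^tu_y\dd s$. With $\kappa(t)=e^{-at}$ we obtain
\begin{equation}\label{eq:z}
z(t)=\kappa(t)Me^{\mathrm ig(t)}-\frac a2\int_0^t\kappa(t-s)e^{\mathrm i(g(t)-g(s))}\dd s,\qquad |z|\le|M|+\tfrac12.
\end{equation}

We split $g$ as Pego~\cite{Pego} does in one-dimensional viscoelasticity. Let $\Gamma$ be the kernel of $\partial_t-\rho^{-1}\partial_y^2$ on $\R/\Z$, and let $*$ denote convolution over $(0,t)\times\R/\Z$. Consider
\begin{equation}\label{eq:reduced}
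g=g_0+\theta+q,\qquad\theta_t=\kappa M\sin g-\calM[g],\qquad\theta(0)=0,\qquad q=-\Gamma*\theta_t,
\end{equation}
where
\begin{equation}\label{eq:memory}
\calM[g](t)=\frac a2\int_0^t\kappa(t-s)\sin(g(t)-g(s))\dd s,\qquad
|\calM[g](t)|\le\min\Bigl\{\frac12,\ at\sup_{s\le t}|g(s)|\Bigr\}.
\end{equation}
Suppose that $M\in L^p$ for all $p<\infty$ and that~\eqref{eq:reduced} holds. Define $n,b$ by~\eqref{eq:z} and set $u=q_y/\rho$. Then $b=-\theta_t$ and $q_t=u_y+b$. By maximal regularity, $q_t$ and $u_y$ lie in every $L^p(Q)$. It follows that $g_t=u_y$ and $\rho u_t=(u_y+b)_y$. Hence every solution of~\eqref{eq:reduced} yields a solution of~\eqref{eq:shear} with $u(0)=0$.

\section{Solution concepts and main results}\label{sec:results}

\subsection{General assumptions}

We always assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Omega=\R^d/\Z^d$ with $d\in\{2,3\}$, and $\rho>0$.
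\item\label{A2} $\bff\in L^\infty(Q;\R^d)$ has spatial mean zero.
\item\label{A3} $P\colon\Rdev\to[0,\infty]$ is convex and lower semicontinuous, and $P(0)=0$.
\item\label{A4} $\bv_0\in L^2(\Omega;\R^d)$ is solenoidal with mean zero, $\bbT_0\in L^4(\Omega;\Rdev)$, and $P(\bbT_0)\in L^1(\Omega)$.
\end{enumerate}
Plasticity is expressed by one further condition.
\begin{enumerate}[label=(A\arabic*),start=5]
\item\label{A5} There is $\sy<\infty$ such that $P(\bbA)=\infty$ whenever $|\bbA|>\sy$.
\end{enumerate}
For the potential~\eqref{eq:example} with $\sy<\infty$, assumption~\ref{A4} admits every measurable $\bbT_0$ with $|\bbT_0|\le\sy$.

\subsection{Energy-variational, weak and strict solutions}

\begin{definition}\label{def:envar}
Let $\bv\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ be solenoidal, let $\bbT\in L^\infty(0,T;L^2(\Omega;\Rdev))$, and let $E\in L^\infty(0,T)$ satisfy $E\ge\calE(\bv,\bbT)$ a.e. The triple $(\bv,\bbT,E)$ is an \emph{energy-variational solution} if~\eqref{eq:mom} holds in the sense of distributions with initial value $\bv_0$, and if there is $k\ge0$ such that
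\begin{equation}\label{eq:envar}
\begin{aligned}
&E(t)-\calE(\bv_0,\bbT_0)-\int_\Omega\bbT(t):\Psi(t)-\bbT_0:\Psi(0)\dd x\\
&\quad+\int_0^t\!\!\int_\Omega|\nabla\bv|^2-\bff\cdot\bv+P(\bbT)-P(\Psi)\dd x\dd s\\
&\quad+\int_0^t\!\!\int_\Omega\bbT:(\partial_t\Psi+\bv\cdot\nabla\Psi)+\bigl(\bbD(\bv)-[\bbT,\bbW(\bv)]\bigr):\Psi\dd x\dd s\\
&\le k\int_0^t\norm\Psi_\infty^2\bigl(E-\calE(\bv,\bbT)\bigr)\dd s
\end{aligned}
\end{equation}
for all $\Psi\in C^1(\overline Q;\Rdev)$ with $P(\Psi)\in L^1(Q)$ and a.a.\ $t$. If $E=\calE(\bv,\bbT)$, then $(\bv,\bbT)$ is a \emph{weak solution}. The pressure is always normalized to mean zero.
\end{definition}

This is the incompressible form of the concepts in~\cite[Sect.\,3]{Eiter}. For a quadratic stored energy and solenoidal test velocities, the regularity weight used there is a multiple of $\norm\Psi_\infty^2$. The test velocity then enters linearly, so the momentum equation splits off. We impose the inequality only from time $0$, which enlarges the class.

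\begin{definition}\label{def:strict}
A pair $(\bv,\bbT)\in C([0,T];L^2)\cap L^4(Q)$ with $\nabla\bv\in L^2(Q)$ is a \emph{strict solution} if there is $\Xi\in L^2(Q)$ with $\Xi\in\partial P(\bbT)$ a.e.\ such that~\eqref{eq:system} holds in the sense of distributions, with $\Xi$ in place of $\partial P(\bbT)$ and with equality in~\eqref{eq:stress}.
\end{definition}

A strict solution satisfies the energy equality~\eqref{eq:energy}. Indeed, $\bv\in L^4(Q)$ is an admissible test function in~\eqref{eq:mom}, and~\eqref{eq:stress} can be read along trajectories; see Subsect.\,\ref{subsec:traj}. In particular, strict solutions are weak solutions.

\subsection{Well-posedness in the presence of a yield stress}

\begin{theorem}\label{thm:wellposed}
There is an absolute constant $c_0>0$ with the following property. Let \ref{A1}--\ref{A5} hold, let $\bv_0\in L^d(\Omega)$, and assume one of these conditions:
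\begin{enumerate}[(a)]
\item $d=2$;
\item $d=3$ and $\rho\,(\norm{\bv_0}_3+\sy+\norm\bff_{L^\infty(Q)})\le c_0$;
\item $d=3$ and $T$ is sufficiently small, depending on $\rho$, $\bv_0$, $\sy$ and $\norm\bff_{L^\infty(Q)}$.
\end{enumerate}
Then~\eqref{eq:system} has exactly one energy-variational solution $(\bv,\bbT,E)$. It satisfies $E=\calE(\bv,\bbT)$, and $(\bv,\bbT)$ is a strict solution. Moreover, $(\bv,\bbT)$ is the strong limit in $L^2(Q)$ of
\begin{enumerate}[(i)]
\item every sequence of energy-variational solutions, with a common constant $k$, whose initial data converge to $(\bv_0,\bbT_0)$ in $L^2(\Omega)$;
\item every sequence of weak solutions with data $(\bv_0,\bbT_0)$ and stress diffusion $\gamma\to0$.
\end{enumerate}
\end{theorem}

In (ii), weak solutions are understood as in~\cite{Eiter}: one requires $\nabla\bbT\in L^2(Q)$ and adds the integrand $\gamma\sum_j\partial_j\bbT:\partial_j(\bbT-\Psi)$ on the left of~\eqref{eq:envar}. In cases (a) and (b), the time $T$ is arbitrary. Condition (b) does not require the yield stress to be small compared with the elastic modulus. Some restriction has to be expected for $d=3$, since~\eqref{eq:system} is the Navier--Stokes system when $P$ is the indicator function of $\{0\}$.

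\begin{remark}
If $P$ is isotropic, the unique solution inherits all reflection symmetries of the data. Hence the theorem also solves the problem in the cube $(0,\frac12)^d$ with perfect-slip boundary conditions.
\end{remark}

\subsection{The uniqueness threshold without a yield stress}

\begin{theorem}\label{thm:exp}
Let \ref{A1}--\ref{A4} hold. Then~\eqref{eq:system} has at most one weak solution such that $\bv\in L^\infty(Q)$ and $|\nabla\bv|+|\bbT|+|\pi|\in\exp(L)$ on $Q$.
\end{theorem}

Theorems~\ref{thm:wellposed} and~\ref{thm:exp} are proved in Subsect.\,\ref{subsec:proofs}. For the converse, let $\omega\colon[1,\infty)\to[1,\infty)$ satisfy
\begin{equation}\label{eq:omega}
\omega(1)=1,\qquad\frac{\omega(p)}p\text{ is nondecreasing},\qquad\frac{\omega(p)}{p^2}\text{ is nonincreasing},\qquad\int_1^\infty\frac{\mathrm dp}{\omega(p)}<\infty.
\end{equation}
An example is $\omega(p)=p\,(1+\frac12\log p)^{1+\epsilon}$ with $0<\epsilon\le1$.

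\begin{theorem}\label{thm:nonunique}
Let~\ref{A1} hold, let $\bff=0$ and $P=\frac a2|\cdot|^2$ with $a\ge0$, and let $\omega$ satisfy~\eqref{eq:omega}. There is an initial stress $\bbT_0$, arbitrarily small in any given $L^p(\Omega)$ with $p<\infty$, such that~\eqref{eq:system} with data $(0,\bbT_0)$ has a continuum of strict solutions with $\bv\in L^\infty(Q)$ and
\begin{equation}\label{eq:class}
\bigl\lVert|\nabla\bv|+|\bbT|+|\pi|\bigr\rVert_{L^\infty(0,T;L^p(\Omega))}\le C\omega(p)\qquad\text{for all }p\in[1,\infty).
\end{equation}
One of them is the rest state $(0,e^{-at}\bbT_0)$, and another is not at rest on any interval $(0,t)$. Each of them is the limit in $L^2(Q)$ of strict solutions with bounded $\nabla\bv$, $\bbT$, $\pi$, whose data converge to $(0,\bbT_0)$ in all $L^p(\Omega)$, $p<\infty$.
\end{theorem}

The proof is given in Section~\ref{sec:nonunique}. For the above example of $\omega$, the bound~\eqref{eq:class} implies membership in $\exp(L^\beta)$ for every $\beta<1$. So Theorem~\ref{thm:exp} is optimal on this scale. The last assertion shows that approximation by bounded solutions does not single out a solution, and neither does the energy equality.

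\section{Existence and structure of energy-variational solutions}\label{sec:structure}

\subsection{Limits of approximate solutions}

The next lemma is the convexity argument of~\cite{EHL,Eiter}, included for completeness.

\begin{lemma}\label{lem:limit}
Let \ref{A1}--\ref{A4} hold. Then an energy-variational solution exists. Every sequence $(\bv_n,\bbT_n,E_n)$ as in Theorem~\ref{thm:wellposed}(i) or (ii) has a subsequence that converges weakly* to an energy-variational solution with data $(\bv_0,\bbT_0)$.
\end{lemma}

\begin{proof}
For existence, replace $P$ by its Moreau envelope $P_n$, which has a Lipschitz derivative and satisfies $0\le P_n\nearrow P$. Project the equations and the data onto solenoidal, respectively $\Rdev$-valued, trigonometric polynomials of degree at most $n$. By the energy equality, the resulting ordinary differential equation has a solution on $[0,T]$. If $\Psi$ is a trigonometric polynomial in $x$ and $n$ is large, this solution satisfies~\eqref{eq:envar} for the projected data, with $E_n=\calE(\bv_n,\bbT_n)$ and with $P_n(\bbT_n)$ in place of $P(\bbT_n)$. In case (ii), the additional integrand is at least $-\frac\gamma4|\nabla\Psi|^2$, which tends to zero. So all three sequences can be treated together, and we may take $k\ge2$.

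The choice $\Psi=0$ bounds $E_n$ in $L^\infty(0,T)$ and $\nabla\bv_n$ in $L^2(Q)$. Along a subsequence, $(\bv_n,\bbT_n,E_n)$ converges weakly* to some $(\bv,\bbT,E)$ with $E\ge\calE(\bv,\bbT)$. By the Aubin--Lions lemma, $\bv_n\to\bv$ in $L^2(Q)$, which gives~\eqref{eq:mom}.

Now integrate~\eqref{eq:envar} against a nonnegative function of $t$. The quadratic form
\[
|\nabla\bv|^2-[\bbT,\bbW(\bv)]:\Psi+\tfrac k2\norm\Psi_\infty^2|\bbT|^2
\]
is nonnegative, so its integral is weakly lower semicontinuous. The same is true of the integral of each $P_m(\bbT)$, and we let $m\to\infty$ by monotone convergence. All other terms converge. This proves~\eqref{eq:envar} for trigonometric polynomials. A general $\Psi$ is approximated by its Fej\'er means, which do not increase $\int_\Omega P(\Psi)\dd x$ by Jensen's inequality.
\end{proof}

\subsection{The stress along trajectories}\label{subsec:traj}

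We use the following results of DiPerna and Lions~\cite{DL}. A solenoidal field $\bv\in L^2(0,T;H^1)$ has a unique flow $X(t,\cdot)$ that preserves Lebesgue measure. This flow is a.e.\ invertible, and it is the limit in measure of the flows of the mollified fields. A function $h\in L^\infty(0,T;L^2)$ solves $\partial_th+\bv\cdot\nabla h=r\in L^1(Q)$ in distributions if and only if $\ddt h(t,X)=r(t,X)$ along almost every trajectory. If a subscript $\epsilon$ denotes spatial mollification, then $\bv\cdot\nabla h_\epsilon-(\bv\cdot\nabla h)_\epsilon\to0$ in $L^1(Q)$. This commutator is bounded in $L^2(Q)$ if $h\in L^\infty(Q)$, or if $h,\nabla\bv\in L^4(Q)$.

For a solution of~\eqref{eq:mom}, we define the defect in the balance of kinetic energy by
\[
\calD(t)=\frac\rho2\norm{\bv(t)}_2^2-\frac\rho2\norm{\bv_0}_2^2+\int_0^t\!\!\int_\Omega|\nabla\bv|^2+\bbT:\nabla\bv-\bff\cdot\bv\dd x\dd s.
\]

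\begin{lemma}\label{lem:traj}
Let $(\bv,\bbT,E)$ be an energy-variational solution and set $e=E-\calE(\bv,\bbT)$. Assume either~\ref{A5}, or that $e=0$ and $\nabla\bv\in L^4(Q)$. Then there are $\bbT^*\in C([0,T];L^2)\cap L^4(Q)$ and $\Xi\in L^2(Q)$ with $\Xi\in\partial P(\bbT^*)$ a.e.\ and
\begin{equation}\label{eq:Tstar}
\partial_t\bbT^*+\bv\cdot\nabla\bbT^*+[\bbT^*,\bbW(\bv)]+\Xi=\bbD(\bv),\qquad\bbT^*(0)=\bbT_0.
\end{equation}
For a.a.\ $t$ we have
\begin{equation}\label{eq:defect}
e(t)+\frac12\norm{\bbT(t)-\bbT^*(t)}_2^2+\calD(t)\le C\int_0^te\dd s.
\end{equation}
\end{lemma}

\begin{proof}
We abbreviate $\bbD=\bbD(\bv)$ and $\bbW=\bbW(\bv)$. If $h\in L^2(0,T)$ and $P(\bbA_0)<\infty$, the problem $\dot\bbA+\partial P(\bbA)\ni h$, $\bbA(0)=\bbA_0$, has a unique solution. It satisfies $\int|\dot\bbA|^2\le2P(\bbA_0)+\int|h|^2$, and in the uniform norm it is a Lipschitz function of $\bbA_0$ and $h\in L^1$; see~\cite[Ch.\,III]{Brezis}.

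Along almost every trajectory, $\nabla\bv$ is square integrable in time. Picard iteration therefore solves $\dot\bbA+\partial P(\bbA)\ni\bbD-[\bbA,\bbW]$ with $\bbA(0)=\bbT_0$, measurably in the starting point. We define $\bbT^*(t,X)=\bbA(t)$. From $0\in\partial P(0)$ and~\eqref{eq:skew} we get $|\bbA(t)|\le|\bbT_0|+\int_0^t|\bbD|\dd s$. Thus $\bbT^*\in L^\infty(0,T;L^4)$ in the second case, while $|\bbT^*|\le\sy$ in the first. In both cases $[\bbT^*,\bbW]\in L^2(Q)$, and hence $\Xi\in L^2(Q)$. This gives~\eqref{eq:Tstar} and
\begin{equation}\label{eq:Tstar.energy}
\frac12\norm{\bbT^*(t)}_2^2-\frac12\norm{\bbT_0}_2^2=\int_0^t\!\!\int_\Omega(\bbD-\Xi):\bbT^*\dd x\dd s.
\end{equation}
Since $\bbT^*$ is weakly continuous and has continuous norm, it lies in $C([0,T];L^2)$. Moreover, $P(\bbT^*)\le\Xi:\bbT^*$ is integrable.

We insert $\Psi=\bbT^*_\epsilon\in H^1(0,T;C^1)$ into~\eqref{eq:envar}; this is justified by a further mollification in time and Jensen's inequality. The latter also gives $\int_\Omega P(\Psi)\le\int_\Omega P(\bbT^*)$. By the commutator estimate,
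\[
\partial_t\Psi+\bv\cdot\nabla\Psi\rightharpoonup\bbD-[\bbT^*,\bbW]-\Xi\qquad\text{in }L^2(Q)\text{ as }\epsilon\to0.
\]
In the limit, the two rotation terms cancel by~\eqref{eq:skew}. Using~\eqref{eq:Tstar.energy}, we find that the limit inferior of the left-hand side of~\eqref{eq:envar} is at least
\[
e(t)+\frac12\norm{\bbT(t)-\bbT^*(t)}_2^2+\calD(t)+\int_0^t\!\!\int_\Omega P(\bbT)-P(\bbT^*)-\Xi:(\bbT-\bbT^*)\dd x\dd s.
\]
The last integrand is nonnegative. The right-hand side of~\eqref{eq:envar} is at most $k\sy^2\int_0^te\dd s$ in the first case, and it vanishes in the second.
\end{proof}

\subsection{The momentum equation with a bounded stress}

For a given $\bbT\in L^\infty(Q)$, we regard~\eqref{eq:mom} as a Navier--Stokes system with force $\dv\bbF$, where $\bbF=\bbT+\nabla\Delta^{-1}\bff$ is bounded. Let
\[
\calV(t_0)=C([0,t_0];L^d)\cap L^2(0,t_0;H^1)\cap L^{d+2}((0,t_0)\times\Omega).
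\]
Suppose that $\bV\in\calV(T)$ and $\bv\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ are solutions with the same force and initial value. The Prodi--Serrin computation (see the proof of~\cite[Thm.\,V.1.5.1]{Sohr}), before the energy inequality $\calD\le0$ for $\bv$ is used, gives
\begin{equation}\label{eq:serrin}
\frac\rho2\norm{(\bv-\bV)(t)}_2^2\le\calD(t)+C\int_0^t\norm\bV_{d+2}^{d+2}\norm{\bv-\bV}_2^2\dd s\qquad\text{for a.a.\ }t.
\end{equation}
Since $\calD=0$ if $\bv\in L^4(Q)$, solutions in $\calV(T)$ are unique.

We call $(\bv,\bbT,\pi)$ \emph{tame} if, on some set $(0,t_0)\times\Omega$,
\begin{equation}\label{eq:tame}
|\bbT|\le G,\qquad|\nabla\bv|+|\pi|\le G+\frac{\varepsilon(t)}t,\qquad\norm{\bv(t)}_\infty^2\le\frac{\varepsilon(t)}t,
\end{equation}
where $1\le G\in\exp(L)$ and $\varepsilon$ is nondecreasing with $\varepsilon(0+)=0$.

\begin{lemma}\label{lem:NS}
Let $|\bbT|\le\sy$ in $Q$, and let $\bv_0\in L^d(\Omega)$ be solenoidal with mean zero. There is $t_0>0$, depending only on $\rho$, $\bv_0$, $\sy$ and $\norm\bff_{L^\infty(Q)}$, such that~\eqref{eq:mom} has a tame solution $\bV\in\calV(t_0)$ with $\bV(0)=\bv_0$. Under each of the conditions (a)--(c) of Theorem~\ref{thm:wellposed}, it extends to a solution in $\calV(T)$.
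\end{lemma}

\begin{proof}
We use Kato's method~\cite{Kato}. Replacing $\bV(t)$ by $\rho\bV(\rho t)$ and $\bbF(t)$ by $\rho\bbF(\rho t)$, we may assume $\rho=1$. For $1\le q\le r\le\infty$ and $j\in\{0,1\}$, we have the standard bounds
\begin{align*}
\norm{\nabla^je^{t\Delta}\Pi\dv h}_r&\le Ct^{-\frac{1+j}2-\frac d2(\frac1q-\frac1r)}e^{-t}\norm h_q,\\
\norm{\nabla e^{t\Delta}\Pi\dv h}_\infty&\le Ct^{-7/8}[h]_{1/4}.
\end{align*}
With $\mathcal Sh(t)=\int_0^te^{(t-s)\Delta}\Pi\dv h(s)\dd s$, we solve $\bV=e^{t\Delta}\bv_0+\mathcal S\bbF-\mathcal S(\bV\otimes\bV)$ in the norm
\[
N_{t_0}(\bV)=\sup_{t<t_0}\bigl(t^{1/4}\norm\bV_{2d}+t^{1/2}\norm\bV_\infty+t^{5/8}[\bV]_{1/4}\bigr)+\norm\bV_{L^{d+2}((0,t_0)\times\Omega)}.
\]
The bilinear term is bounded in this norm, uniformly for $t_0\le1$. For the supremum, one integrates the bound $\norm{\bV\otimes\bV}_{2d}\le s^{-3/4}N_{t_0}(\bV)^2$ against $(t-s)^{-1/2}$, $(t-s)^{-3/4}$ and $(t-s)^{-7/8}$. For the last term, one uses the Hardy--Littlewood--Sobolev inequality in time.

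As $t\to0$, we have $N_t(e^{s\Delta}\bv_0)\to0$ by density, and $N_t(\mathcal S\bbF)\to0$ uniformly for bounded $\bbF$. So a fixed point exists for small $t_0$, and $N_t(\bV)\to0$. The kernel bounds give $\bV\in C([0,t_0];L^d)$. Since $\bV\otimes\bV$ is square integrable, so is $\nabla\bV$.

We verify~\eqref{eq:tame}. By density, $t\norm{\nabla e^{t\Delta}\bv_0}_\infty\to0$. Next,
\[
\norm{\nabla\mathcal S(\bV\otimes\bV)(t)}_\infty\le C\int_0^{t/2}\frac{\norm\bV_{2d}^2}{(t-s)^{3/2}}\dd s+C\int_{t/2}^t\frac{[\bV\otimes\bV]_{1/4}}{(t-s)^{7/8}}\dd s\le\frac Ct N_t(\bV)^2.
\]
The pressure is $\pi=\Delta^{-1}\dv\dv(\bbF-\bV\otimes\bV)$. Splitting the kernel at distance $\sqrt t$, we bound its second part by
\[
C\bigl(\norm\bV_\infty^2+t^{1/8}[\bV\otimes\bV]_{1/4}+t^{-1/2}\norm\bV_{2d}^2\bigr)\le\frac CtN_t(\bV)^2.
\]
Finally, $\nabla\mathcal S$ and $\Delta^{-1}\dv\dv$ are bounded on $L^2$, and their kernels satisfy H\"ormander's condition in the parabolic and the Euclidean metric, respectively. Their norms on $L^p$ are therefore $O(p)$. Hence $\nabla\mathcal S\bbF$ and $\Delta^{-1}\dv\dv\bbF$ belong to $\exp(L)$. This proves the first assertion and covers case (c).

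In case (a), the Leray solution lies in $\calV(T)$. In case (b), the fixed-point argument works on all of $(0,T)$ in the norm $\sup_t\min\{t,1\}^{1/4}\norm{\bV(t)}_6$, with constants independent of $T$. This solution agrees with the previous one near $t=0$ and is bounded in $L^6(\Omega)$ afterwards. Thus it lies in $\calV(T)$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

The main step is the following local statement.

\begin{proposition}\label{prop:local}
Two tame strict solutions with the same initial value and the same force coincide on some interval $[0,t_1]$ with $t_1>0$.
\end{proposition}

Let $(\bv_i,\bbT_i,\pi_i)$, $i=1,2$, be two such solutions, with flows $X_i$. We may assume that~\eqref{eq:tame} holds for both with the same $G$ and $\varepsilon$. Fix $c>0$ such that $e^{cG}$ is integrable. We are free to decrease $t_0$.

\subsection{The relative flow}

\begin{lemma}\label{lem:flow}
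If $t_0$ is small, there is a continuous field $\xi\in L^\infty(0,t_0;W^{1,16}(\Omega;\R^d))$ with mean zero and $\xi(0)=0$ such that $\Phi=\mathrm{id}+\xi$ preserves Lebesgue measure, $\det\nabla\Phi=1$, and
\begin{equation}\label{eq:Phi}
X_2=\Phi\circ X_1,\qquad\partial_t\xi+\bv_1\cdot\nabla\xi=\bv_2\circ\Phi-\bv_1.
\end{equation}
Moreover, $\int_\Omega|\nabla\xi(t)|^2+|\nabla\xi(t)|^{16}\dd x=o(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $\bv$ be one of the two velocities. Let $\bv^n$ and $G^n$ be spatial mollifications, let $X^n$ be the flow of $\bv^n$, and put $I(t)=\int_0^t|\nabla\bv^n|(s,X^n)\dd s$. We claim that, for small $t_0$,
\begin{equation}\label{eq:expI}
\int_\Omega\bigl(e^{16I(t)}-1\bigr)^2\dd x\le Ct\int_0^t\!\!\int_\Omega e^{cG}+|\nabla\bv|^2\dd x\dd s.
\end{equation}
Set $h=\min\{|\nabla\bv^n|,\varepsilon(t_0)/s\}$. Then $I\le I'+I''$, where $I'$ and $I''$ are the integrals of $G^n$ and $h$ along the trajectory. By Jensen's inequality in time,
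\[
\bigl(e^{32I'}-1\bigr)^2\le\frac1t\int_0^t\bigl(e^{32tG^n}-1\bigr)^2\dd s\le Ct\int_0^te^{cG^n}\dd s\qquad\text{if }128t_0\le c.
\]
Let $r=t\int_0^th^2\dd s$. If $r\le1$, then $I''\le r^{1/2}$. If $r>1$, we split the integral at $s=t/r$ and find $I''\le1+\varepsilon(t_0)\log r$. In both cases, $(e^{32I''}-1)^2\le Cr$ provided that $64\varepsilon(t_0)\le1$. We now use $2e^{16I}\le e^{32I'}+e^{32I''}$ and integrate over $\Omega$. Since $X^n$ preserves measure and mollification does not increase convex integrals,~\eqref{eq:expI} follows.

Lift the flows to $\R^d$ and set $\xi^n=X_2^n\circ(X_1^n)^{-1}-\mathrm{id}$. This field is periodic, and it has mean zero because the velocities do. In the operator norm, $\nabla X_i^n$ and its inverse differ from $\bbI$ by at most $e^{I_i}-1$. Hence $|\nabla\xi^n|\circ X_1^n\le C(e^{I_1+I_2}-1)$, and
\[
\bigl(|\nabla\xi^n|^2+|\nabla\xi^n|^{16}\bigr)\circ X_1^n\le C\sum_{i=1,2}\bigl(e^{16I_i}-1\bigr)^2.
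\]
By~\eqref{eq:expI}, the integral of the left-hand side is $o(t)$, uniformly in $n$.

The field $\xi^n$ satisfies the mollified version of~\eqref{eq:Phi}, so $\partial_t\xi^n$ is bounded in $L^\infty(0,t_0;L^1)$. Since $W^{1,16}$ embeds compactly into $C^0$, a subsequence converges uniformly on $[0,t_0]\times\Omega$. All assertions pass to the limit, by the stability of the flows and the weak continuity of the determinant.
\end{proof}

\subsection{The difference estimate}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We introduce
\begin{gather*}
\bw=\bv_2\circ\Phi-\bv_1,\qquad\bu=\Pi\bw,\qquad\eta=\bbT_2\circ\Phi-\bbT_1,\qquad\bbH=\nabla\xi,\qquad\bbK=\cof\nabla\Phi-\bbI,\\
\bbA_1=\nabla\bv_1,\qquad\bbA_2=(\nabla\bv_2)\circ\Phi,\qquad\bbB=\bbA_2-\bbA_1.
\end{gather*}
Further, let $\widetilde G=G+G\circ\Phi\in\exp(L)$ and $\Theta=|\bbH|^2+|\bbH|^4$, and set
\[
Z=\int_\Omega\Theta\dd x,\qquad\calR^2=\int_\Omega\Bigl(\widetilde G+\frac{\varepsilon}t\Bigr)^2\Theta\dd x.
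\]
Note that $|\bbK|^2\le C\Theta$. All computations are carried out away from $t=0$. There, $\bv_i$ is bounded and $\nabla\bv_i$, $\bbT_i$, $\pi_i$ lie in every $L^p$. In Steps 1--3, the constants depend only on $d$, $\rho$ and $\norm\bff_{L^\infty(Q)}$.

\emph{Step 1: Velocity.}
Since $\Phi$ is a measure-preserving Sobolev map, the chain rule extends from smooth functions to $\bv_2$. It gives
\begin{equation}\label{eq:gradw}
\nabla\bw=\bbB+\bbA_2\bbH.
\end{equation}
Likewise, the Piola identity $\dv\cof\nabla\Phi=0$ yields $\dv((\bbI+\bbK)^\top\bv_2\circ\Phi)=(\dv\bv_2)\circ\Phi=0$. We thus have two expressions for the divergence of $\bw$:
\[
\dv\bw=-\dv(\bbK^\top\bv_2\circ\Phi)=\tr(\bbA_2\bbH).
\]
As $\bw-\bu=\nabla\Delta^{-1}\dv\bw$, they imply
\begin{equation}\label{eq:potential}
\norm{\bw-\bu}_2\le\norm{\bv_2}_\infty\norm\bbK_2,\qquad\norm{\nabla\bu-\bbB}_2\le C\calR.
\end{equation}

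Let $\Sigma_i=\nabla\bv_i+\bbT_i-\pi_i\bbI$. We mollify the momentum equation for $\bv_2$ in space and compose it with $\Phi$. By~\eqref{eq:Phi}, this turns $\partial_t+\bv_2\cdot\nabla$ into $\partial_t+\bv_1\cdot\nabla$. For smooth $\Sigma$ we have $(\dv\Sigma)\circ\Phi=\dv((\Sigma\circ\Phi)(\bbI+\bbK))$. Removing the mollification and subtracting the equation for $\bv_1$, we obtain
\[
\rho\,\partial_t\bw=\dv\bigl(-\rho\,\bw\otimes\bv_1+\bbB+\eta-(\pi_2\circ\Phi-\pi_1)\bbI+(\Sigma_2\circ\Phi)\bbK\bigr)+\bff\circ\Phi-\bff.
\]
The right-hand side lies in $L^2_{\mathrm{loc}}(0,t_0;H^{-1})$, so we may apply $\Pi$ and test with $\bu$. The pressure difference drops out, and $\norm{(\Sigma_2\circ\Phi)\bbK}_2\le C\calR$. Since $\int_\Omega\bu\otimes\bv_1:\nabla\bu\dd x=0$, the convective term is bounded by
\[
\rho\norm{\bv_1}_\infty\norm{\bw-\bu}_2\norm{\nabla\bu}_2\le\rho\,\frac\varepsilon t\norm\bbK_2\norm{\nabla\bu}_2\le C\calR\norm{\nabla\bu}_2.
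\]
The force term equals $\int_\Omega(\bff\circ\Phi)\cdot(\bu-\bu\circ\Phi)\dd x$. If $\mathsf m$ is the maximal function of $|\nabla\bu|$, then $|\bu-\bu\circ\Phi|\le C|\xi|(\mathsf m+\mathsf m\circ\Phi)$ a.e. By Poincar\'e's inequality, the force term is therefore at most $C\norm\bbH_2\norm{\nabla\bu}_2$. Together with~\eqref{eq:potential}, this gives
\begin{equation}\label{eq:est.u}
\rho\ddt\norm\bu_2^2+\frac12\norm\bbB_2^2\le C\bigl(\norm\eta_2^2+\calR^2\bigr).
\end{equation}

\emph{Step 2: Deformation.}
Differentiating~\eqref{eq:Phi} and using~\eqref{eq:gradw}, we find
\[
\partial_t\bbH+\bv_1\cdot\nabla\bbH=\bbB+\bbA_2\bbH-\bbH\bbA_1.
\]
We read this equation along $X_1$ and multiply it by $(2+4|\bbH|^2)\bbH$. The critical term is $|\bbH|^3|\bbB|$. Where $|\bbH|\le1$, it is at most $|\bbH||\bbB|$. Where $|\bbH|>1$, it is at most $(|\bbA_1|+|\bbA_2|)\Theta$. Consequently,
\begin{equation}\label{eq:est.Z}
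Z'\le CZ^{1/2}\bigl(\norm\bbB_2+\calR\bigr).
\end{equation}

\emph{Step 3: Stress.}
For $\lambda\ge1$, put $r_\lambda(t)=\int_{\{\widetilde G>\lambda\}}\widetilde G^2\Theta+\widetilde G^4\dd x$, so that
\begin{equation}\label{eq:est.R}
\calR^2\le2\lambda^2Z+2\varepsilon^2t^{-2}Z+2r_\lambda.
\end{equation}
By~\eqref{eq:Phi}, we have $\eta\circ X_1=\bbT_2\circ X_2-\bbT_1\circ X_1$. We subtract the two stress equations along these trajectories and multiply by $\eta$. The inelastic terms have a favorable sign since $\partial P$ is monotone, and $[\eta,\bbW(\bv_1)]:\eta=0$. What remains is bounded by $C\widetilde G|\eta||\bbB|$. As $|\eta|\le\widetilde G$, we get
\begin{equation}\label{eq:est.eta}
\frac1\lambda\ddt\norm\eta_2^2\le C\norm\bbB_2\bigl(\norm\eta_2+r_\lambda^{1/2}\bigr).
\end{equation}

\emph{Step 4: Conclusion.}
For $\vartheta\in(0,1]$, consider
\[
Y=\rho\norm\bu_2^2+\frac1\lambda\norm\eta_2^2+\vartheta\Bigl(\lambda+\frac1t\Bigr)Z.
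\]
We combine \eqref{eq:est.u}--\eqref{eq:est.eta} and absorb $\norm\bbB_2$ by Young's inequality. With a constant $C_1\ge1$ independent of $\lambda$, $\vartheta$ and $t_0$, this yields
\[
Y'\le C_1\bigl(\norm\eta_2^2+\lambda^2Z+r_\lambda\bigr)+\bigl(C_1\varepsilon^2+C_1\vartheta^2-\vartheta\bigr)\frac Z{t^2}.
\]
Choose $\vartheta=1/(2C_1)$, and then $t_0$ so small that $\varepsilon(t_0)\le\vartheta$. The last term is then nonpositive, and $Y'\le C_2\lambda Y+C_1r_\lambda$.

As $t\to0$, the measure-preserving maps $\Phi(t)$ converge uniformly to the identity. Both solutions are continuous in $L^2$, so $\bw(t)\to0$ and $\eta(t)\to0$ in $L^2$. By Lemma~\ref{lem:flow}, also $Z(t)/t\to0$. Thus $Y(0+)=0$.

Since $\widetilde G\in\exp(L)$ and $\Theta\in L^2$, we have $\int_0^{t_0}r_\lambda\dd t\le Ce^{-c'\lambda}$ for some $c'>0$. Gronwall's lemma gives
\[
Y(t)\le Ce^{(C_2t-c')\lambda},
\]
with constants independent of $\lambda$. Letting $\lambda\to\infty$, we obtain $Z=0$, $\eta=0$ and $\bu=0$ for $t<\min\{t_0,c'/C_2\}$. For these times $\Phi=\mathrm{id}$, hence $\bv_1=\bv_2$ and $\bbT_1=\bbT_2$.
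\end{proof}

\subsection{Proofs of the uniqueness theorems}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:wellposed}]
Existence is part of Lemma~\ref{lem:limit}. Let $(\bv,\bbT,E)$ be any energy-variational solution. The choice $\Psi=0$ shows that $P(\bbT)$ is integrable, so $|\bbT|\le\sy$. Let $\bV\in\calV(T)$ be the solution of~\eqref{eq:mom} for this $\bbT$ given by Lemma~\ref{lem:NS}. Adding~\eqref{eq:defect} and~\eqref{eq:serrin} eliminates $\calD$. Gronwall's lemma then gives $e=0$, $\bbT=\bbT^*$ and $\bv=\bV$. Thus $(\bv,\bbT)$ is a strict solution with $\bv\in\calV(T)$.

Given two solutions, let $[0,s]$ be the largest interval on which they agree, and suppose that $s<T$. Their common velocity at time $s$ lies in $L^d(\Omega)$. By Lemma~\ref{lem:NS} and uniqueness in the class $\calV$, both solutions are tame after a time shift by $s$. Proposition~\ref{prop:local} contradicts the maximality of $s$.

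Finally, consider a sequence as in (i) or (ii). By Lemma~\ref{lem:limit} and uniqueness, it converges weakly* to $(\bv,\bbT,\calE(\bv,\bbT))$. Hence
\[
\limsup_{n\to\infty}\int_0^T\calE(\bv_n,\bbT_n)\dd t\le\lim_{n\to\infty}\int_0^TE_n\dd t=\int_0^T\calE(\bv,\bbT)\dd t,
\]
and the convergence is strong in $L^2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For a weak solution in the stated class, we have $\bv\in C([0,T];L^2)$ and $\calD=0$. By Lemma~\ref{lem:traj}, it is a strict solution. It is tame after every time shift, with $\varepsilon(t)=Ct$. The claim follows from Proposition~\ref{prop:local} as in the previous proof.
\end{proof}

\section{Non-uniqueness}\label{sec:nonunique}

\subsection{Layered data and approximate solutions}

We work with system~\eqref{eq:reduced}. Fix $R=100$ and $\delta=2/R$. For $j\ge1$, set
\[
p_j=R^j,\qquad m_j=e^{-p_j},\qquad M_j=\omega(p_j),\qquad I_j=(m_j,2m_j)\subset\R/\Z.
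\]
The layers $I_j$ are disjoint. From~\eqref{eq:omega} we get
\begin{equation}\label{eq:param}
R\le\frac{M_{j+1}}{M_j}\le R^2,\qquad p_j\le M_j\le p_j^2,\qquad\tau_j:=2Re^a\sum_{i\ge j}\frac{p_i}{M_i}\to0\quad\text{as }j\to\infty.
\end{equation}
In particular, $m_j$ decays faster than every power of $1/M_j$.

Let $J$ be large. We define $M=M_j$ on $I_j$ for $j\ge J$, and $M=-\frac12$ elsewhere. The initial stress in Theorem~\ref{thm:nonunique} corresponds to this $M$ and $g_0=0$:
\[
\bbT_0=(M+\tfrac12)(\be_1\otimes\be_1-\be_2\otimes\be_2).
\]
With $x_j=p_j/p$, we have
\begin{equation}\label{eq:Mnorm}
\norm M_p\le\frac12+\sum_{j\ge J}M_je^{-x_j}\le\frac12+\omega(p)\sum_{j\ge J}(x_j+x_j^2)e^{-x_j}\le C\omega(p).
\end{equation}
Similarly, $\norm{\bbT_0}_p\to0$ as $J\to\infty$, for each $p<\infty$.

For $N>J$, let $M^N$ be obtained from $M$ by assigning the value $-\frac12$ on the layers $I_j$ with $j>N$. We perturb the thinnest remaining layer by taking $g_0=\alpha1_{I_N}$ with $\alpha\in[0,\frac12]$. For these data,~\eqref{eq:reduced} is a Volterra equation for $g\in C([0,T];L^\infty)$ with a globally Lipschitz nonlinearity. It has a unique solution, which depends continuously on $\alpha$ and vanishes for $\alpha=0$.

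For $0<t\le1$, the heat kernel satisfies
\begin{equation}\label{eq:kernel}
0\le\Gamma(t,y)\le Ct^{-1/2},\qquad\Gamma(t,y)\ge ct^{-1/2}\quad\text{if }y^2\le t.
\end{equation}
Since $|\theta_t|\le|M|+\frac12$ and $\norm M_1\le1$, there is a time $t_*\in(0,\min\{1,T\}]$, independent of $J$, $N$ and $\alpha$, such that
\begin{equation}\label{eq:qsmall}
|q|\le\tfrac1{10}\qquad\text{for }t\le t_*.
\end{equation}
From now on, $c$ and $C$ denote positive constants that depend only on $\rho$ and $a$. We take $J$ so large that $\tau_J\le t_*$, and we enlarge it finitely many times, independently of $N$.

\subsection{The cascade}

Let $\ell(t)=\int_0^t\kappa\dd s$ and $U_j=I_j\cup\dots\cup I_N$, with $U_{N+1}=\emptyset$. We always have
\begin{equation}\label{eq:trivial}
\norm{\theta_t}_{L^1(U_j)}\le\sum_{i\ge j}m_i(M_i+\tfrac12)\le3m_jM_j.
\end{equation}
The next lemma says that the layer $I_j$ has slipped by time $\tau_j$, uniformly in $N$. Properties (a) and (c) ensure that the earlier history cannot cancel the impulse that this slip gives to the next layer.

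\begin{lemma}\label{lem:cascade}
Let $J$ be sufficiently large, $N>J$ and $\alpha=\frac12$. For $J\le j\le N$, there are a time $t_j\in(0,\tau_j]$ and a sign $\sigma_j\in\{\pm1\}$ such that, with $K_j(t)=\exp(M_j(\ell(t)-\ell(t_j)))$,
\begin{enumerate}[(a)]
\item $\norm{\theta_t(t)}_{L^1(U_j)}\le3m_jM_j\min\{1,M_jK_j(t)\}^{1/2}$ for $t\in[0,t_*]$;
\item $\sigma_j\theta\ge1$ on $[t_j,t_*]\times I_j$;
\item $\sigma_j\theta\ge-M_j^{-1/4}$ on $[0,t_*]\times I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction. On $I_N$, whenever $0\le\theta\le1$, estimate~\eqref{eq:qsmall} gives $g\in[0.4,1.6]$ and hence $\theta_t\ge e^{-a}M_N/4$. So (b) and (c) hold with $\sigma_N=1$ and $t_N=4e^a/M_N$. Since $M_NK_N\ge1$, property (a) follows from~\eqref{eq:trivial}.

Assume the assertions for $j+1$, where $J\le j<N$. We abbreviate
\[
\mu=M_j,\qquad m=m_{j+1},\qquad K(t)=e^{\mu(\ell(t)-\ell(t_{j+1}))},\qquad A=m\mu^{1/2+\delta}.
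\]
Then $K_{j+1}=K^r$ with $r\in[R,R^2]$. For $0\le\beta\le2$ we have $\beta/r\le\delta$ and $\min\{1,x\}^{1/2}\le x^{\beta/r}$. Therefore (a) implies
\begin{equation}\label{eq:source}
\norm{\theta_t}_{L^1(U_{j+1})}\le Cm\mu^{1+\delta}K^\beta\qquad\text{for all }\beta\in[0,2].
\end{equation}
We will repeatedly use that every positive function $h$ with $h'\ge\frac12\kappa\mu h$ satisfies
\begin{equation}\label{eq:weight}
\int_0^t\kappa\mu h\dd s\le2h(t),\qquad\int_0^t(t-s)^{-1/2}h(s)\dd s\le C\mu^{-1/2}h(t).
\end{equation}

\emph{Step 1: Upper bounds.}
Let $V$ be the complement of $U_j$. Decompose $q=q_1+q_2+q_3$ according to the restrictions of $\theta_t$ to $U_{j+1}$, $I_j$ and $V$. Let $X(t)$ and $Y(t)$ be the suprema of $|g|$ over $[0,t]\times I_j$ and $[0,t]\times V$. Both are continuous and vanish at $t=0$. Put
\[
h=A\bigl(\min\{K^{1/2},K^2\}+\mu^{-2}K\bigr).
\]
This function obeys~\eqref{eq:weight}, and
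\begin{equation}\label{eq:h}
h\le2AK,\qquad\int_0^{t_*}\frac{\mu h}K\dd s\le CA.
\end{equation}
We claim that, on $[0,t_*]$,
\begin{equation}\label{eq:upper}
X\le CAK,\qquad|q|\le Ch,\qquad|q-q_1|\le C\mu^{-1/2}h.
\end{equation}

Consider the largest initial interval on which $X\le\mu AK$. On it, \eqref{eq:memory}, \eqref{eq:kernel} and~\eqref{eq:source} give
\[
|q_1|\le Ch,\qquad|q_2|\le Cm_j\mu X\le\frac h\mu,\qquad|q_3|\le C\int_0^t(t-s)^{-1/2}Y\dd s.
\]
The last estimate uses $\norm M_1\le1$. Since $|M^N|\le\mu/R$ on $V$, it follows that
\[
Y(t)\le Ch(t)+\int_0^t\Bigl(\frac{\kappa\mu}R+a\Bigr)Y\dd s+C\int_0^t(t-s)^{-1/2}Y\dd s.
\]
By~\eqref{eq:weight}, this yields $\sup(Y/h)\le C+(\frac2R+C\mu^{-1/2})\sup(Y/h)$. Hence $Y\le Ch$, which proves both bounds for $q$.

On $I_j$ we now have $X(t)\le Ch(t)+\int_0^t(\kappa\mu+a)X\dd s$. Gronwall's lemma and~\eqref{eq:h} give
\[
X(t)\le Ch(t)+CK(t)\int_0^t\frac{\mu h}K\dd s\le CAK(t).
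\]
For large $\mu$, this improves the assumed bound. So the interval is all of $[0,t_*]$, and~\eqref{eq:upper} is proved.

\emph{Step 2: The impulse from the previous layer.}
On $I_j$, we have $\calM[g]=\frac a2\ell g+O(X^3+\int_0^tX\dd s)$. With $\nu=\kappa\mu-\frac a2\ell$, we deduce from~\eqref{eq:upper} that
\[
|\theta_t-\nu(\theta+q_1)|\le C\bigl(\mu^{1/2}h+\mu A^3K^3+\mu^{-1}AK\bigr).
\]
The function $\zeta=K^{-1}\exp(\frac a2\int_0^t\ell\dd s)$ satisfies $\zeta'=-\nu\zeta$ and $\zeta''=(\nu^2-\nu')\zeta$. For large $\mu$, each of $\zeta$, $-\zeta'/\mu$ and $\zeta''/\mu^2$ therefore lies between $c/K$ and $C/K$.

We set $\sigma_j=-\sigma_{j+1}$ and $S=\Gamma*(\sigma_{j+1}\theta1_{U_{j+1}})$. As $\theta(0)=0$, we have $\sigma_jq_1=S_t$. We use $\zeta$ as an integrating factor and integrate by parts. By~\eqref{eq:h}, we obtain on $I_j$
\begin{equation}\label{eq:duhamel}
\sigma_j\zeta(t)\theta(t)\ge-\zeta'(t)S(t)+\int_0^t\zeta''S\dd s-CA\mu^{-1/2}-CA^3K(t)^2.
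\end{equation}
Write $S=S_+-S_-$, where $S_\pm\ge0$ come from the positive and negative parts of $\sigma_{j+1}\theta$.

The layers $I_j$ and $I_{j+1}$ both lie in $(0,2m_j)$. Hence (b) and~\eqref{eq:kernel} give
\[
S_+(s)\ge cm\int_{4m_j^2}^{1/\mu}\tau^{-1/2}\dd\tau\ge cm\mu^{-1/2}\qquad\text{on }I_j,\text{ for }s\ge t_{j+1}+1/\mu.
\]
We integrate over $[t_{j+1}+1/\mu,t_{j+1}+2/\mu]$, where $K\le e^2$. Thus $S_+$ contributes at least $cm\mu^{1/2}$ to~\eqref{eq:duhamel} once $t\ge t_{j+1}+2/\mu$.

We have two bounds for the norm in $L^1(U_{j+1})$ of the negative part of $\sigma_{j+1}\theta$. By (c) on $I_{j+1}$ and~\eqref{eq:trivial} on $U_{j+2}$, it is at most $2m\mu^{-1/4}$. By~\eqref{eq:source} with $\beta=2$, it is at most $Cm\mu^\delta K^2$. Interpolating and using~\eqref{eq:weight}, we get
\[
S_-\le Cm\mu^{\delta-1/16-1/2}\min\{K^{1/2},K^{3/2}\}.
\]
So the contribution of $S_-$ to~\eqref{eq:duhamel} has modulus at most $Cm\mu^{1/2+\delta-1/16}$. Since $\delta<\frac1{16}$, we conclude that, on $I_j$,
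\begin{equation}\label{eq:lower}
\sigma_j\zeta\theta\ge m\mu^{1/2}\Bigl(c-C\mu^{3\delta}\bigl(m\mu^{1/2}K\bigr)^2\Bigr)\qquad\text{for }t_{j+1}+2/\mu\le t\le t_*.
\end{equation}

\emph{Step 3: The slip.}
Define $s_j<t_j$ by
\[
m\mu^{1/2}K(s_j)=\mu^{-1/3},\qquad m\mu^{1/2}K(t_j)=\mu^{2/3}.
\]
The second condition means that $\mu(\ell(t_j)-\ell(t_{j+1}))=p_{j+1}+\frac16\log\mu$, and this number is at most $2Rp_j$. As $\ell'\ge e^{-a}$ on $[0,1]$, both times exist and
\[
t_{j+1}+2/\mu\le s_j<t_j\le t_{j+1}+2Re^ap_j/M_j\le\tau_j\le t_*.
\]
On $I_j$, estimates~\eqref{eq:upper} and~\eqref{eq:lower} give
\[
|\theta|\le C\mu^{\delta-1/3}\le\mu^{-1/4}\quad\text{for }t\le s_j,\qquad\sigma_j\theta(s_j)\ge c\mu^{-1/3}.
\]
For $t\le t_j$, we also have $|q|\le Ch\le C(m^{1/2}\mu+\mu^{\delta-4/3})\le1/\mu$.

Fix a point of $I_j$ and let $x=\sigma_j\theta$ there. If $t\in[s_j,t_j]$ and $c\mu^{-1/3}\le x\le1$, then
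\[
x_t\ge\kappa\mu\Bigl(\sin x-\frac1\mu\Bigr)-\frac12\ge\frac12\kappa\mu x.
\]
Since $(K(t_j)/K(s_j))^{1/2}=\mu^{1/2}$, the function $x$ increases from time $s_j$ on and reaches $1$ before $t_j$. Whenever $x=1$ and $t\le t_*$, estimate~\eqref{eq:qsmall} gives $x_t\ge\kappa\mu\sin(0.9)-\frac12>0$. Hence $x$ never falls below $1$ again. This proves (b) and (c).

By~\eqref{eq:trivial}, it suffices to check (a) when $\mu K_j\le1$. We have $K_j=m\mu^{-1/6}K$. From~\eqref{eq:upper}, and from~\eqref{eq:source} with $\beta=\frac12$, we obtain
\[
\norm{\theta_t}_{L^1(I_j)}\le Cm_j\mu^{5/3+\delta}K_j,\qquad\norm{\theta_t}_{L^1(U_{j+1})}\le Cm^{1/2}\mu^2K_j^{1/2}.
\]
As $m=m_j^R$, both quantities are at most $m_j\mu(\mu K_j)^{1/2}$ for large $J$. This completes the induction.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
For each $N$, the number
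\[
\Lambda=\frac1{m_J}\int_{I_J}|\theta(t_*,y)|\dd y
\]
depends continuously on $\alpha$. It vanishes for $\alpha=0$, and it is at least $1$ for $\alpha=\frac12$ by Lemma~\ref{lem:cascade}. Given $\Lambda_0\in[0,1]$, choose $\alpha_N$ such that $\Lambda=\Lambda_0$. Denote the corresponding solutions by $(g^N,\theta^N,q^N)$.

We have $|\theta^N_t|\le|M|+\frac12$, and the right-hand side lies in every $L^p$. By parabolic regularity, a subsequence of $(q^N)$ converges uniformly on $[0,T]\times\R/\Z$. For each fixed $y$ and all large $N$, we have $M^N(y)=M(y)$ and $g_0^N(y)=0$. Gronwall's lemma, applied to~\eqref{eq:reduced} at this $y$, shows that $\theta^N(\cdot,y)$ converges in $C^1([0,T])$ along the same subsequence.

By dominated convergence, the limit solves~\eqref{eq:reduced} with data $M$ and $g_0=0$, and it has $\Lambda=\Lambda_0$. By Subsect.\,\ref{subsec:shear}, it defines a strict solution with data $(0,\bbT_0)$. Dominated convergence also shows that the stresses and their initial values converge in every $L^p$. Then the velocities $u^N=\rho^{-1}\partial_y\Gamma*b^N$ converge as well. Since $\theta=-\int_0^tb\dd s$, different values of $\Lambda_0$ give different solutions.

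The choice $\alpha_N=0$ gives the rest state. The choice $\alpha_N=\frac12$ gives a limit with $|\theta|\ge1$ on $[\tau_j,t_*]\times I_j$ for every $j\ge J$. If this solution were at rest on some interval $(0,t)$, then $g$, and hence $\theta$, would vanish there. This is impossible because $\tau_j\to0$.

It remains to prove~\eqref{eq:class}. For $\bbT$ and $\pi$, it follows from~\eqref{eq:z} and~\eqref{eq:Mnorm}. By~\eqref{eq:shear}, $b_t$ lies in every $L^p(Q)$. The function $q_t$ solves the heat equation with source $b_t$ and initial value $b(0)=0$, so it is bounded. Therefore
\[
|u_y|=|q_t-b|\le C'+|M|
\]
for some constant $C'$. This gives~\eqref{eq:class} and the boundedness of $u$. The same argument applies to the approximate solutions, for which $M^N$ and $b^N(0)$ are bounded. It shows that their velocity gradients, stresses and pressures are bounded.
\end{proof}

\end{document}
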